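# Transition waves in space-periodic KPP media with arbitrary time dependence: the minimal speed and the classification of motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Fisher–KPP equations and cooperative KPP systems that are periodic in space and depend arbitrarily on time. We determine the motion of every transition wave, up to a uniformly sublinear error, by an explicit formula involving the linearized equation and two parameters. All admissible pairs of parameters occur. It follows that the least mean speeds of transition waves form a closed half-line with an explicit endpoint. This answers two questions of Nadin and Rossi: critical waves always exist, but the minimal speed is in general neither their existence threshold nor their nonexistence threshold. In almost periodic media, critical waves exist with no extra hypothesis.

## 1. Introduction

Let $m,N\ge1$. We study $[0,1]^m$-valued solutions of
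$$\partial_tu_i-L_iu_i=F_i(t,x,u),\qquad L_i=\operatorname{Tr}(A_i(t,x)\nabla^2)-q_i(t,x)\cdot\nabla,\qquad 1\le i\le m,\tag{1.1}$$
on $\mathbb R\times\mathbb R^N$, under the following hypotheses.

**(H1)** All coefficients are measurable and $\mathbb Z^N$-periodic in $x$. The $A_i$ are symmetric, bounded, uniformly continuous and uniformly elliptic. The $q_i$ are bounded, and $F$ is uniformly Lipschitz in $u$.

**(H2)** $F_i$ is nondecreasing in $u_j$ for $j\ne i$, and $F(t,x,\mathbf 0)=F(t,x,\mathbf 1)=0$. For each $y\in(0,1)$, $\inf_{i,t,x}F_i(t,x,y\mathbf 1)>0$.

**(H3)** There are $\nu\in(0,1]$, $K_0>0$ and a bounded periodic matrix $\mu(t,x)$, with $\inf\mu_{ij}>0$ for $i\ne j$, such that $\mu u-K_0|u|^{1+\nu}\mathbf 1\le F(t,x,u)\le\mu u$.

Other periods are reduced to this case by a linear change of variables. We assume neither concavity nor any recurrence in time.

Fix a unit vector $e$. Following [BH, NR2], a *wave* is an entire solution $u$ with a Lipschitz *position* $\xi(t)$ such that, uniformly in $t$,
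$$u\to\mathbf 1\ \text{ as }x\cdot e-\xi(t)\to-\infty,\qquad u\to\mathbf 0\ \text{ as }x\cdot e-\xi(t)\to+\infty .$$
Write $f[s,t]=f(t)-f(s)$. The *least mean speed* of $f$ is $\underline c(f)=\lim_{T\to\infty}\inf_tf[t,t+T]/T$.

### Previous results

For $m=1$, Nadin and Rossi [NR2] found two thresholds $c_{\rm nex}\le c_{\rm ex}$. There are waves of every least mean speed greater than $c_{\rm ex}$, and none below $c_{\rm nex}$. This extended [NR1, RR, Sh]. They left two problems open.

1. Is $c_{\rm ex}$ the minimal speed, and does a minimal speed exist at all?
2. Do waves exist at the critical speed? They expected that they do.

Vo and Trang [VT] extended the two thresholds to systems with $m=2$, and showed that they agree in almost periodic media. They obtained critical waves there only under extra conditions, chiefly the boundedness of the primitive of a certain almost periodic function. Salako and Shen [SS] obtained waves of critical least mean speed for $u_t=u_{xx}+a(t)u(1-u)$. For random $a$, they left open whether their critical front has average speed $2\sqrt{\mathbb Ea}$.

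Hamel and Rossi studied the possible past and future speeds for one-dimensional equations without $x$-dependence, either autonomous [HR1] or asymptotically autonomous [HR2]. For the homogeneous equation with concave reaction, Guo, Wang and Zhou [GWZ] recently described all entire solutions.

### Results

For $\lambda\ge 0$, the linearized system has a unique entire solution
$$E_\lambda(t,x)=e^{-\lambda x\cdot e+\Gamma_\lambda(t)}\psi_\lambda(t,x),\qquad\Gamma_\lambda(0)=0,\tag{1.2}$$
with $\psi_\lambda(t,\cdot)$ positive, periodic and of mean one. For $\lambda>0$ its position is $S_\lambda=\Gamma_\lambda/\lambda$. Put
$$\bar\lambda=\sup\Big\{\lambda>0:\ \inf_{t\le0}\partial_\lambda S_\lambda(t)>-\infty\Big\}.$$
We will see that $0<\bar\lambda<\infty$. For $0<\kappa\le\bar\lambda$ define
$$\boxed{\,X_\kappa(t)=S_a(t)+\int_a^\kappa\Big(\inf_{\tau\le t}\partial_\lambda S_\lambda(\tau)-\inf_{\tau\le0}\partial_\lambda S_\lambda(\tau)\Big)\,d\lambda .\,}\tag{1.3}$$
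Here $a>0$ is any sufficiently small number. Changing it alters $X_\kappa$ by a bounded function. Thus $X_\kappa$ is obtained from $S_\kappa=S_a+\int_a^\kappa\partial_\lambda S_\lambda\,d\lambda$ by replacing the integrand with its running infimum.

Write $f\approx g$ on an interval if $(f-g)[s,t]=o(t-s)$ as $t-s\to\infty$, uniformly for $s,t$ in that interval.

**Theorem A (classification).** Assume (H1)–(H3).

(i) For every wave there are exponents $0<\kappa_+\le\kappa_-\le\bar\lambda$ such that
$$\xi\approx X_{\kappa_-}\ \text{ on }(-\infty,0],\qquad\xi\approx X_{\kappa_+}\ \text{ on }[0,\infty).\tag{1.4}$$
Moreover, there is $C$ such that, whenever $T=t-s\ge2$,
$$X_{\bar\lambda}[s,t]-C\sqrt{T\log T}\le\xi[s,t]\le X_{\kappa_+}[s,t]+C\sqrt{T\log T}.\tag{1.5}$$

(ii) For every pair $0<\kappa_+\le\kappa_-\le\bar\lambda$, some wave satisfies (1.4). If $\kappa_+=\kappa_-=\kappa$, it can be chosen so that $|\xi[s,t]-X_\kappa[s,t]|\le C\sqrt{T\log T}$ whenever $T=t-s\ge2$.

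**Theorem B (minimal speed).** The set of least mean speeds of waves is exactly $[c_{\min},\infty)$, where $c_{\min}=\underline c(X_{\bar\lambda})$. In particular, waves of least mean speed $c_{\rm ex}$ exist. There are smooth scalar equations with $c_{\rm nex}<c_{\min}<c_{\rm ex}$.

**Corollary C.** Suppose that $\gamma(\lambda)=\lim_{|t|\to\infty}\Gamma_\lambda(t)/t$ exists for all $\lambda>0$. This holds almost surely in media that are stationary and ergodic in time. Let $c^*=\min_{\lambda>0}\gamma(\lambda)/\lambda$. Then every wave has speeds $c_\pm=\lim_{t\to\pm\infty}\xi(t)/t$, and the pairs that occur are exactly those with $c^*\le c_-\le c_+<\infty$.

If $A_i,q_i,\mu$ are almost periodic in $t$, uniformly in $x$, then $\gamma$ exists and $c_{\min}=c^*$. For every $c\ge c^*$, including $c=c^*$, there is then a wave with $\xi\approx ct$ on $\mathbb R$.

These results classify positions. We do not claim that the profiles are unique, or that they depend on time in an almost periodic or stationary way.

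### Method

In one dimension, critical scalar waves are built by counting intersections [Na]. That tool fails in higher dimensions and for systems. We first prove a Harnack inequality without time lag (Section 3). It restores an intersection principle up to multiplicative constants, which controls the slope of the tail (Section 4). The slope then determines the motion (Section 5), through a variational problem of a kind familiar from time-inhomogeneous branching random walks [FZ, Ma].

## 2. The linearized system

We view vector functions as scalar functions on $\Omega=\mathbb R^N\times\{1,\dots,m\}$, so powers and minima are pointwise. For $x,y\in\Omega$, the expressions $x\cdot e$, $|x-y|$ and $x+k$ refer to the space coordinate. The notation $f\asymp g$ means $cg\le f\le Cg$. Solutions are strong solutions, in $W^{1,2}_{p,\rm loc}$ for all finite $p$.

Let $\mathcal L=\partial_t-\operatorname{diag}(L_i)-\mu$. Let $P_{t,s}$ be its positive propagator, $P_n=P_{n+1,n}$, and let $U_{t,s}$ be the solution operator of (1.1). Both preserve order and commute with lattice translations.

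By (H2) and (H3), $\mu\mathbf 1\ge\mu_0\mathbf 1$ for some $\mu_0>0$. Comparison with constants and exponentials gives
$$P_{t,s}1\ge e^{\mu_0(t-s)},\qquad P_{t,s}(e^{\Lambda|\cdot-x|})(x)\le C_\Lambda e^{C_\Lambda(t-s)}\quad(\Lambda\ge0).\tag{2.1}$$
Call $g\ge0$ *$K$-tame* if $g(y)\le Ke^{K|x-y|}g(x)$ for all $x,y\in\Omega$. By (2.1) and Cauchy–Schwarz,
$$P_{t,s}g\asymp g\quad\text{if $g$ is $K$-tame and }0\le t-s\le1.\tag{2.2}$$

We use the parabolic Harnack inequality (Krylov–Safonov for $m=1$, [FP, Theorem 3.9] for systems) in the following form. If $v\ge0$ solves $\mathcal Lv=0$ after time $s$, then
$$v(s+\tfrac12,y)\le C_R\,v(t,x)\quad\text{for }|x-y|\le R,\ \ s+1\le t\le s+2.\tag{2.3}$$

**Lemma 2.1.** Let $0\le g\le1$ be continuous.

(a) For $0\le t-s\le T$,
$$P_{t,s}g-C_TP_{t,s}(g^{1+\nu})\le U_{t,s}g\le P_{t,s}g,\qquad U_{t,s}g\ge c_TP_{t,s}g .$$

(b) If $P_{s+1,s}g(x)\ge\eta>0$, then $P_{s+1,s}g(y)\ge c(\eta,R)>0$ for $|x-y|\le R$.

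*Proof.* (a) Put $v=P_{\cdot,s}g$ and $u=U_{\cdot,s}g$. By (H3), $u\le v$ and $\mathcal Lu\ge-K_0|v|^{1+\nu}$. Convexity and Young's inequality give
$$(\mathcal Lv^{1+\nu})_i\le\nu\mu_{ii}v_i^{1+\nu}+\sum_{j\ne i}\mu_{ij}\big((1+\nu)v_i^\nu v_j-v_j^{1+\nu}\big)\le Cv_i^{1+\nu}-c\sum_{j\ne i}v_j^{1+\nu}.$$
So $h=e^{-(C+1)(t-s)}v^{1+\nu}$ satisfies $\mathcal Lh\le-c_T|v|^{1+\nu}$. For large $C_T$, the function $u-v-C_Th+C_TP_{\cdot,s}(g^{1+\nu})$ is a supersolution with zero initial value. This proves the first claim. Applying it to a small multiple of $g$ gives the second.

(b) Let $v=P_{s+1/2,s}g\le C$. By (2.1), $\eta\le C\sup_{|y-x|\le R'}v(y)+Ce^{-R'}$. Take $R'$ large and use (2.3). ∎

**Lemma 2.2.** The solution (1.2) exists and is unique. The following hold uniformly for $\lambda$ in compact subsets of $[0,\infty)$.

(a) The functions $\log\psi_\lambda$ and $\Gamma_\lambda[s,t]$, for $|t-s|\le1$, are smooth in $\lambda$. They and each of their $\lambda$-derivatives are bounded.

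(b) Define Markov kernels by $\Pi_ng=P_n(E_\lambda(n)g)/E_\lambda(n+1)$, and put $Z_n=-\partial_\lambda\log E_\lambda(n,\cdot)$. If $x'$ has law $\Pi_n(x,\cdot)$, then $\zeta=Z_n(x')-Z_{n+1}(x)$ satisfies
$$\mathbb E\zeta=0,\qquad\mathbb P(|\zeta|\ge1)\ge c,\qquad\mathbb Ee^{\Lambda|\zeta|}\le C_\Lambda.\tag{2.4}$$

(c) $\partial_\lambda^2\Gamma_\lambda[s,t]\ge c(t-s)-C$ for $s\le t$.

*Proof.* Part (a) follows a standard argument, also used in [VT]. Let $Q_n^\lambda g=e^{\lambda x\cdot e}P_n(e^{-\lambda x\cdot e}g)$ act on continuous periodic functions. By (2.1), it is entire in $\lambda$, with bounds uniform in $n$. By (2.1) and (2.3), $\max Q_n^\lambda g\le C\min Q_n^\lambda g$ for $g\ge0$. By Birkhoff's theorem [Bi], $Q_n^\lambda$ therefore contracts Hilbert's projective metric by a uniform factor less than one.

Write $\langle\cdot\rangle$ for the mean. On sequences bounded above and away from zero, the map
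$$\mathcal T_\lambda:(g_n)_n\mapsto\big(Q^\lambda_{n-1}g_{n-1}/\langle Q^\lambda_{n-1}g_{n-1}\rangle\big)_n$$
thus has a unique fixed point $(\psi_\lambda(n))_n$. Near this point it is smooth in $(\lambda,g)$ for the supremum norm. By the contraction, the powers of its $g$-derivative at the fixed point decay geometrically. The implicit function theorem gives (a) at integer times, and the propagator gives it at all times.

(b) Differentiating $P_nE_\lambda(n)=E_\lambda(n+1)$ gives $\mathbb E\zeta=0$. By (a), $\zeta=(x'-x)\cdot e+O(1)$, so (2.1) gives the exponential moments.

For the middle bound, take a cutoff $g$ supported in a ball at bounded distance from $x$ on which $\zeta\ge1$. By (2.1), if the ball is large enough, $P_ng\ge1/2$ at its centre. Lemma 2.1(b) gives $P_ng(x)\ge c$, and hence $\Pi_ng(x)\ge c$.

(c) A second differentiation gives
$$\partial^2_\lambda\log E_\lambda(n+1)=\Pi_n\,\partial^2_\lambda\log E_\lambda(n)+\mathbb E\zeta^2 .$$
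Iterate, using $\mathbb E\zeta^2\ge c$ and $\partial_\lambda^2\log E_\lambda=\partial_\lambda^2\Gamma_\lambda+O(1)$. ∎

Put $G_\lambda=\lambda\partial_\lambda\Gamma_\lambda-\Gamma_\lambda=\lambda^2\partial_\lambda S_\lambda$. Since $G_0=-\Gamma_0$, (2.1) and Lemma 2.2(a) give $\lambda_0>0$ such that
$$G_\lambda[s,t]\le-c(t-s)+C\quad\text{for }\lambda\le\lambda_0 .$$
Hence $\bar\lambda\ge\lambda_0$, and any $a\le\min(\lambda_0,\kappa)$ may be used in (1.3).

By Lemma 2.2(c), $G_\lambda$ is bounded below on $(-\infty,0]$, locally uniformly in $\lambda<\bar\lambda$. So $S_\lambda-S_1$ is bounded below there if $1<\lambda<\bar\lambda$. On the other hand, comparison with exponentials gives $S_\lambda(t)\le-(c\lambda-C)|t|+C_\lambda$ for $t\le0$. Therefore $\bar\lambda<\infty$.

For integers $n$ set
$$\gamma_n(\lambda)=\Gamma_\lambda[n,n+1],\qquad c_n(\lambda)=\frac{\gamma_n(\lambda)}{\lambda},\qquad g_n(\lambda)=G_\lambda[n,n+1]=\lambda^2c_n'(\lambda),$$
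$$\ell_n(\lambda)=\sup_{j\in\mathbb Z,\ j\le n}G_\lambda[j,n]\in[0,\infty].$$
The hypotheses are invariant under a change of time unit. Taking a large unit, we may assume that
$$\gamma_n''\ge1\ \text{ and }\ g_n'(\lambda)\ge\lambda\ \text{ on }[0,\bar\lambda+2],\qquad g_n<0\ \text{ on }[0,\lambda_0].\tag{2.5}$$
On this range $\ell_n$ is nondecreasing. It vanishes for $\lambda\le\lambda_0$, is finite for $\lambda<\bar\lambda$, and is infinite for $\lambda>\bar\lambda$.

For $\lambda<\bar\lambda$ and $n\le0$, (2.5) gives $G_\lambda(n)\ge c_\lambda|n|-C_\lambda$, locally uniformly in $\lambda$. Two consequences follow:
$$\ell_n(\lambda)=0\ \text{ for arbitrarily negative }n\qquad(\lambda<\bar\lambda),\tag{2.6}$$
$$\liminf_{n\to-\infty}\,(X_\lambda-X_\kappa)(n)/|n|>0\qquad(\kappa<\lambda\le\bar\lambda).\tag{2.7}$$

## 3. A Harnack inequality without time lag

**Proposition 3.1.** If $u$ is an entire solution, then $u(t,\cdot)$ is $K$-tame for all $t$, with $K$ depending only on the equation. The same holds for $t\ge s$ if $u$ is a solution with $K'$-tame datum at time $s$. In that case $K$ also depends on $K'$.

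*Proof.* We use a dichotomy in the spirit of [BZ]. Let $k$ be a unit lattice vector. For $\omega\ge0$ put
$$\Phi_\omega(y)=(y+y^{1+\nu}-\omega\sqrt y)_+,$$
a nondecreasing function. We claim that, for all sufficiently small $\theta>0$ and all $\omega\ge 0$,
$$u(t,\cdot+k)\ge\theta\Phi_\omega(u(t))\ \Longrightarrow\ u(t+1,\cdot+k)\ge\theta\Phi_{\omega/2}(u(t+1)).\tag{3.1}$$

Write $g=u(t)$ and $P=P_{t+1,t}$. Fix $x$ and put $y=Pg(x)$, so that $u(t+1,x)\le y\le C$. We may assume $y>0$, and it suffices to show $u(t+1,x+k)\ge\theta\Phi_{\omega/2}(y)$. Let $h=\min(g,My)$. The large constant $M$ and a small constant $\eta$ are fixed in Case 1.

*Case 1: $Ph(x)<\eta y$.* Then $P(g1_{g>My})(x)\ge y/2$. Hence, using Cauchy–Schwarz for the second line,
$$P(g^{1+\nu})(x)\ge\tfrac12M^\nu y^{1+\nu}\ge2y^{1+\nu},$$
$$P\sqrt g\,(x)\le P\sqrt h\,(x)+(My)^{-1/2}y\le(C\sqrt\eta+M^{-1/2})\sqrt y\le\tfrac12\sqrt y .$$
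For small $\theta$, comparison and Lemma 2.1(a) give
$$u(t+1,x+k)\ge\theta\,P\big(g+\tfrac12g^{1+\nu}-\omega\sqrt g\big)(x)\ge\theta\big(y+y^{1+\nu}-\tfrac\omega2\sqrt y\big).$$

*Case 2: $Ph(x)\ge\eta y$.* Lemma 2.1(b), applied to $h/(My)$, gives $Ph(x+k)\ge cy$. By Lemma 2.1(a), $u(t+1,x+k)\ge c'y\ge\theta\Phi_0(y)$ for small $\theta$. This proves (3.1).

For an entire solution, the hypothesis of (3.1) holds at any time with $\omega=2$, because $\Phi_2=0$ on $[0,1]$. Starting arbitrarily early, we get $u(t_0,\cdot+k)\ge\theta u(t_0)$ for all $t_0$. For a tame datum, start with $\omega=0$ and $\theta$ small. This gives the same inequality for $t_0=s,s+1,\dots$

The inequality is inherited by $v=P_{\cdot,t_0}u(t_0)$, for every unit $k$. Together with (2.3), it yields
$$v(t_0+\tfrac12,y)\le Ce^{C|x-y|}v(t,x)\quad\text{for all }x,y\text{ and }t\in[t_0+1,t_0+2].$$
Applying $P_{t,t_0+1/2}$ in the variable $y$ shows that $v(t)$ is tame. So is $u(t)\asymp v(t)$. For $t\in[s,s+1]$, use (2.2). ∎

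A wave need not be monotone, nor invariant along its interface. We will average it, which leads to the following class of functions.

A *quasi-solution* is a function $v$ such that, for some $K\ge1$ and $\sigma\in(0,1]$,
$$0<v\le1,\qquad v(t,y)\le Ke^{K|(x-y)\cdot e|}v(t,x),\qquad-Kv^{1+\sigma}\le\mathcal Lv\le0.\tag{3.2}$$
It is a *quasi-wave* with Lipschitz position $\xi$ if it is entire and
$$K^{-1}e^{-Kr_+}\le v(t,x)\le Ke^{-r/K},\qquad r=x\cdot e-\xi(t).\tag{3.3}$$
Write $v_n=v(n,\cdot)$. By (2.2) and Duhamel's formula, a quasi-solution satisfies $v(t)\asymp v(s)$ for $|t-s|\le1$, and
$$v_{n+1}\le P_nv_n\le v_{n+1}(1+Cv_{n+1}^\sigma).\tag{3.4}$$

**Proposition 3.2.** For every wave there is a quasi-wave with the same position.

*Proof.* Let $u$ be a wave. Proposition 3.1 gives $u\ge ce^{-Kr_+}$ and $-Cu^{1+\nu}\le\mathcal Lu\le0$.

*Exponential decay.* Fix $(t,x)$. Let $\eta=\min(u(t,x),\eta_0)$ and $g=\min(u(t),\eta)$. By tameness, $g\ge c\eta$ within distance $\sqrt N$ of $x$. Periodicity and (2.1) give, for large $C'$ and $T$,
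$$\sum_{|k|\le C'T}P_{t+T,t}g(x+k)=P_{t+T,t}\Big(\sum_{|k|\le C'T}g(\cdot+k)\Big)(x)\ge c\eta\,(e^{\mu_0T}-1).$$
Fix $T$ large and then $\eta_0$ small. By Lemma 2.1(a), $u(t+T,x+k)\ge2\eta$ for some $|k|\le C'T$.

After at most $1+\log_2(1/u(t,x))$ such steps we reach a point where $u\ge\eta_0$. That point is at most a bounded distance ahead of $\xi$. Since $\xi$ is Lipschitz, $u\le Ce^{-\alpha r}$ for some $\alpha\in(0,K]$.

*Averaging.* For $0<\eta\le1$, let $\rho_\eta$ be the probability on $\mathbb Z^N$ proportional to $e^{-8K|k\cdot e|-\eta|k|}$. Comparing sums with integrals gives $\sum\rho_\eta(k)e^{4K|k\cdot e|}\le C$, uniformly in $\eta$.

Put $v^\eta=\sum\rho_\eta(k)u(t,x+k)$. Then $v^\eta$ is tame, and
$$ce^{-Kr_+}\le v^\eta\le Ce^{-\alpha r},\qquad v^\eta(t,x+k)\le e^{8K|k\cdot e|+\eta|k|}v^\eta(t,x).$$
For $r\ge0$, splitting the sum at $|k\cdot e|=r/2$ gives
$$\sum\rho_\eta(k)u(t,x+k)^{1+\nu}\le Ce^{-\alpha\nu r/2}v^\eta+Ce^{-2Kr}\le C(v^\eta)^{1+\sigma},\qquad\sigma=\frac{\alpha\nu}{2K}.$$
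For $r<0$ the final bound is trivial. Hence $-C(v^\eta)^{1+\sigma}\le\mathcal Lv^\eta\le0$. By parabolic estimates, a subsequence converges as $\eta\to0$. The limit is the required quasi-wave. ∎

## 4. The slope of the tail

Let $v$ be a quasi-solution, and let $V_n(r)$ be its first component at time $n$ and point $re$. By (3.2), $v_n(x)\asymp V_n(x\cdot e)$.

Fix $0<a<\lambda_0/4$ and put $b=\bar\lambda+1$. Slopes $\lambda$ lie in $[a,b]$. We use a parameter $0<\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small, and write
$$\mathcal E=\varepsilon^{-1}\log(1/\varepsilon).$$
Constants may depend on the equation and on $K,\sigma,a$. Unless indicated, they do not depend on $\varepsilon$, slopes, amplitudes or times.

Call $w$ *admissible* if it is continuous, locally $W^{1,2}_p$ for all finite $p$, bounded above, and $\mathcal Lw\le0$ on $\{w>0\}$. Subtracting a nonnegative solution of $\mathcal L=0$ preserves admissibility.

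**Lemma 4.1 (intersection principle).** Let $w^1,\dots,w^k$ be admissible on $[s,t]$. Assume that, at each time, $w^j(x)>0$ and $w^{j+1}(y)>0$ imply $|(x-y)\cdot e|>1$. If at time $t$ there are points with $x_1\cdot e<\dots<x_k\cdot e$ and $w^j(x_j)>0$ for all $j$, then such points exist at time $s$.

*Proof.* The bounded functions $f^j=(w^j)_+^3$ satisfy $(\partial_t-L_i)f_i^j\le C\sum_{i'}f^j_{i'}$. For $I=(i_1,\dots,i_k)$, define on $\mathbb R^{kN}$
$$H_I=1_{\{x_1\cdot e<\dots<x_k\cdot e\}}\prod_jf^j_{i_j}(\tau,x_j).$$
The product vanishes near the discontinuities of the indicator. Hence
$$\Big(\partial_\tau-\sum_jL_{i_j}^{(x_j)}\Big)H_I\le C\sum_{I'}H_{I'}$$
on the whole space. By the maximum principle, $H(s)=0$ implies $H(t)=0$. ∎

The next lemma is the usual two-exponential subsolution, with a coefficient that remembers the past.

**Lemma 4.2.** For a large constant $C_*$, put
$$\delta_n(\lambda)=\exp\big(-\ell_n(\lambda+\varepsilon)-C_*\mathcal E\big)<1/K.$$
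If $\ell_0(\lambda+\varepsilon)<\infty$, then for each $\theta>0$ there is a function $\underline E_{\lambda,\theta}\le\min(1,\theta E_\lambda)$ with the following properties:

- $\underline E_{\lambda,\theta}-v$ is admissible;
- at each integer time $n$, $\underline E_{\lambda,\theta}\ge\frac12\theta E_\lambda$ wherever $\theta E_\lambda\le3\delta_n(\lambda)$.

*Proof.* Let $\lambda'=\lambda+\varepsilon/2=(1+\beta)\lambda$, so that $\beta\le\sigma$. Put
$$\Delta=\Gamma_{\lambda'}-(1+\beta)\Gamma_\lambda=\lambda'\int_\lambda^{\lambda'}G_p\,p^{-2}dp.$$
By (2.5), for integers $j\le n$,
$$\Delta[j,n]\le\beta G_{\lambda'}[j,n]\le\beta\big(\ell_n(\lambda+\varepsilon)-c\varepsilon(n-j)\big).$$
So $J(t)=\int_{-\infty}^te^{\Delta[\tau,t]}d\tau$ satisfies $J\ge c$ and $J(n)\le C\varepsilon^{-2}e^{\beta\ell_n(\lambda+\varepsilon)}$. With $z=\theta E_\lambda$, set
$$\underline E=z-K_1Je^{-\Delta}\theta^{1+\beta}E_{\lambda'}.$$
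We have $e^{-\Delta}\theta^{1+\beta}E_{\lambda'}\asymp z^{1+\beta}$ and $(Je^{-\Delta})'=e^{-\Delta}$. For large $K_1$, $\underline E>0$ forces $z<1$. Where $\underline E>v$ we then have
$$\mathcal L(\underline E-v)\le-cK_1z^{1+\beta}+Kz^{1+\sigma}\le0.$$
Finally, $\underline E\ge z/2$ where $z^\beta\le c/(K_1J)$. This gives the second property. ∎

**Lemma 4.3 (approximate convexity).** Let $v$ be entire, $\lambda_1<\lambda_3$ and $r_1<r_2<r_3$. If $V_n(r_1)$ and $V_n(r_3)$ are at most $\delta_n(\lambda_3)$, then
$$V_n(r_2)\le C_1\big(V_n(r_1)e^{-\lambda_1(r_2-r_1)}+V_n(r_3)e^{\lambda_3(r_3-r_2)}\big).$$

*Proof.* Let $x_j=(r_je,1)\in\Omega$ and $\lambda_2=(\lambda_1+\lambda_3)/2$. For $j=1,3$, define $\theta_j$ by $\theta_jE_{\lambda_j}(n,x_j)=3V_n(r_j)$. Put
$$w^j=\underline E_{\lambda_j,\theta_j}-v-\eta E_{\lambda_2}\quad(j=1,3),\qquad w^2=v-K_2(\theta_1E_{\lambda_1}+\theta_3E_{\lambda_3}).$$
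By (3.2), the separation hypothesis of Lemma 4.1 holds for a large constant $K_2$. If the conclusion fails with $C_1$ large, then $w^j(n,x_j)>0$ for $j=1,2,3$ and some $\eta>0$.

So at every time $s<n$ there are points with $y_1\cdot e<y_3\cdot e$ and $\theta_jE_{\lambda_j}(s,y_j)>\eta E_{\lambda_2}(s,y_j)$ for $j=1,3$. Multiplying these two inequalities shows that $(\Gamma_{\lambda_1}+\Gamma_{\lambda_3}-2\Gamma_{\lambda_2})(s)$ is bounded below as $s\to-\infty$. This contradicts $\gamma_j''\ge1$. ∎

To bound the slope from the other side, define
$$B_\lambda(n)=\sup_{r\le r'}\frac{V_n(r)e^{\lambda r}}{V_n(r')e^{\lambda r'}}\in[1,\infty].$$
It is nonincreasing in $\lambda$.

**Lemma 4.4.** (a) $B_\lambda(n)\le CB_\lambda(s)$ for integers $s\le n$.

(b) Let $v$ be entire, $r\le r'$ and $0<z\le V_n(r)e^{-\lambda(r'-r)}$. If $\log(1/z)\le\ell_n(\lambda-\varepsilon)-C\mathcal E$, then $V_n(r')\ge cz$.

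(c) If $v$ is entire, then $B_{\bar\lambda}(n)\le C$ for all $n$.

*Proof.* We double the variables, as in coupling proofs of gradient estimates. Let $W_n=v_n/E_\lambda(n)$. By (3.4),
$$W_{n+1}\le\Pi_nW_n\le W_{n+1}(1+Cv_{n+1}^\sigma).$$
Put $\omega=\sigma a/2$. By (3.2), there is $K'\ge\max(1,2\omega)$ with
$$W_n(x)\le K'e^{K'|Z_n(y)-Z_n(x)|}W_n(y).\tag{4.1}$$
Let $\rho(h)=2-e^{-\omega h}+e^{-K'h}$. Then $\rho\ge1$, and $\rho(h)\ge\frac12e^{K'|h|}$ for $h\le0$.

Let $\zeta,\zeta'$ be independent and satisfy (2.4). Then, for $0<\beta\le1$,
$$\mathbb Ee^{\beta\lambda\zeta'}\le e^{C_2\beta^2},\qquad\mathbb E\rho(h+\zeta'-\zeta)\le2-(1+c)e^{-\omega h}+Ce^{-K'h}.\tag{4.2}$$
Given $k_s\ge0$, put $k_n=k_se^{C_2\beta^2(n-s)}$ and
$$\Psi_n(W,y)=W\exp\big(-k_ne^{\beta\lambda Z_n(y)}W^{-\beta}\big).$$
This function is increasing and convex in $W$. We claim that, for every sufficiently large $B$, the inequality
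$$\Psi_n(W_n(x),y)\le B\,\rho(Z_n(y)-Z_n(x))\,W_n(y)\quad\text{for all }x,y\tag{4.3}$$
passes from $n$ to $n+1$.

Fix $x,y$ and let $h=Z_{n+1}(y)-Z_{n+1}(x)$. Let $h_0$ be a large constant. If $h\le h_0$, the claim follows from (4.1) once $B\ge2K'e^{K'h_0}$. It is also clear if $W_{n+1}(x)\le W_{n+1}(y)$. In the remaining case, $h>h_0$ and $v_{n+1}(y)\le Ce^{-\lambda h}$.

Let $x',y'$ be independent, with laws $\Pi_n(x,\cdot)$ and $\Pi_n(y,\cdot)$. Take logarithms in (4.3) at $(x',y')$ and average over $y'$. Jensen's inequality and (4.2) give
$$\Psi_{n+1}(W_n(x'),y)\le B\,\mathbb E_{y'}\rho(Z_n(y')-Z_n(x'))\cdot\Pi_nW_n(y).$$
Now average over $x'$, using the convexity and monotonicity of $\Psi_{n+1}$:
$$\Psi_{n+1}(W_{n+1}(x),y)\le B\,\mathbb E\rho(h+\zeta'-\zeta)\,(1+Ce^{-\sigma\lambda h})\,W_{n+1}(y).$$
Both $K'$ and $\sigma\lambda$ are at least $2\omega$. By (4.2), the right side is at most $B\rho(h)W_{n+1}(y)$ if $h_0$ is large. The claim follows.

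For (a), take $k_s=0$ and $B=CB_\lambda(s)$.

For (b), write $z=v_n(x)e^{-\lambda(y-x)\cdot e}$; it suffices to treat this largest value of $z$. Since $\log E_\lambda(n)=-\lambda Z_n-G_\lambda(n)+O(1)$, we have
$$e^{\lambda Z_n(y)}/W_n(x)\asymp e^{-G_\lambda(n)}/z.$$
Fix $s\le n$ and take $k_s=C'\beta^{-1}e^{\beta G_\lambda(s)}$ with $C'$ large. At time $s$, for $h=Z_s(y)-Z_s(x)>h_0$, the bound $v\le1$ gives
$$k_se^{\beta\lambda Z_s(y)}W_s(x)^{-\beta}\ge cC'\beta^{-1}e^{\beta\lambda h}\ge K'h.$$
By (4.1), (4.3) holds at time $s$ with a constant $B$. Hence it holds at time $n$.

Choose $\beta=c'\varepsilon$ with $c'$ so small that $G_\lambda[s,n]-C_2\beta(n-s)\ge G_{\lambda-\varepsilon}[s,n]$, using (2.5). For $x\cdot e\le y\cdot e$ we obtain
$$v_n(y)\ge cz\exp\Big(-C\beta^{-1}\big(e^{-G_{\lambda-\varepsilon}[s,n]}/z\big)^\beta\Big).$$
Optimizing over $s$ proves (b).

For (c), apply (b) with $\lambda-\varepsilon>\bar\lambda$ and let $\lambda\downarrow\bar\lambda$. ∎

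## 5. From slopes to motion

Let $v$ be a quasi-wave, and take $4a<\min(\lambda_0,1/K)$. Constants may now also depend on the Lipschitz constant of $\xi$. Fix $\kappa\in[4a,\bar\lambda]$ and integers $s<t$, and put $T=t-s$.

Define
$$M(\lambda)=\min_{s\le n\le t}G_\lambda[s,n]\le0 .$$
It is nondecreasing, and both $|M|$ and its Lipschitz constant are $O(T)$. Let $\ell=\ell_s$ on $(0,\kappa)$ and $\ell=\infty$ on $[\kappa,\infty)$. Put $\ell^\pm=\ell(\cdot\pm3\varepsilon)$ and
$$\mathcal X(f)=S_a[s,t]+\int_a^b\min(0,f+M)\,\frac{d\lambda}{\lambda^2},\qquad D_p=S_a[s,t]+\int_a^pM\,\frac{d\lambda}{\lambda^2}.$$

Between $s$ and $t$, the running infimum of $G_\lambda$ over the integers changes by $\min(0,\ell_s+M)$. Hence $\mathcal X(\ell)=X_\kappa[s,t]+O(1)$. Shifting the variable of integration gives
$$\mathcal X(\ell^\pm)=X_\kappa[s,t]+O(1+\varepsilon T).\tag{5.1}$$

For $f=\ell^\pm$, let $p=p(f)\in[2a,b)$ be the supremum of $\{\lambda:f+M\le0\}$, and put $d=-M(p)$. By monotonicity, $f\le d$ to the left of $p$ and $f\ge d$ to the right. Thus
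$$\mathcal X(f)=D_p+\int_a^pf\,\frac{d\lambda}{\lambda^2}=D_p-\frac dp+\int_a^\infty\min(d,f)\,\frac{d\lambda}{\lambda^2}.\tag{5.2}$$

**Lemma 5.1.** For $p\in[2a,b]$ there are slopes $p=\lambda_{s-1}\ge\lambda_s\ge\dots\ge\lambda_{t-1}\ge a$ with the following properties. The numbers $d_n=-\sum_{j=n}^{t-1}g_j(\lambda_j)$ are nonnegative, $d_s=-M(p)$, and
$$\sum_{n=s}^{t-1}c_n(\lambda_n)=D_p,\qquad\sum_{n=s}^{t-1}\gamma_n'(\lambda_n)=D_p-\frac{d_s}p.$$

*Proof.* Minimize $\sum c_n(\lambda_n)$ over such sequences. Since $c_n$ is strictly decreasing on $(0,2a]$, all $\lambda_n\ge2a$.

Adding $\eta$ to $1/\lambda_j$ for all $j\ge n$ changes the sum at the rate $d_n$. Hence $d_n\ge0$, with equality if $\lambda_n<\lambda_{n-1}$.

Given $\lambda\in[a,p]$, let $\tau\in[s,t]$ be the integer such that $\lambda_n\ge\lambda$ exactly for $n<\tau$. Then $d_\tau=0$. Since each $g_n$ is increasing,
$$G_\lambda[n,\tau]\le-d_n\le0\quad(n\le\tau),\qquad G_\lambda[\tau,n]\ge d_n\ge0\quad(n\ge\tau).$$
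Therefore $M(\lambda)=G_\lambda[s,\tau]=\sum_{n\ge s:\,\lambda_n\ge\lambda}g_n(\lambda)$.

Taking $\lambda=p$ gives $d_s=-M(p)$. Integrating against $\lambda^{-2}d\lambda$ gives the first identity. The second follows by summing
$$\gamma_n'(\lambda_n)=c_n(\lambda_n)+\frac{d_{n+1}}{\lambda_n}-\frac{d_n}{\lambda_{n-1}}.\qquad∎$$

**Proposition 5.2 (lower bound).** If $B_\kappa(s)\le B$, then $\xi[s,t]\ge X_\kappa[s,t]-C_B(\mathcal E+\varepsilon T)$.

*Proof.* Let $p=p(\ell^-)$ and $d=-M(p)$.

*Step 1: the tail at time $s$.* Let $p_j=a+j\varepsilon$ for $0\le j\le J$, where $J=O(1/\varepsilon)$ is the first index with $p_J-\varepsilon\ge\kappa$. For a large constant $C_3$, put
$$h_j=\min\{d,(\ell(p_j-\varepsilon)-C_3\mathcal E)_+\},\qquad\rho_j=\sum_{1\le i\le j}\frac{h_i-h_{i-1}}{p_i}.$$
Then $h_0=0$ and $h_J=d$. We show by induction that
$$V_s(\xi(s)+\rho_j)\ge e^{-h_j-C(j+1)}.$$
For $j=0$ this is (3.3). If $h_j=h_{j-1}$ there is nothing to prove. If $h_j>h_{j-1}$ and $j<J$, Lemma 4.4(b) applies with slope $p_j$, because $h_j+Cj\le\ell_s(p_j-\varepsilon)-\frac12C_3\mathcal E$. For $j=J$, use $B_\kappa(s)\le B$.

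Put $r_s=\xi(s)+\rho_J$. Summation by parts gives
$$V_s(r_s)\ge e^{-d-C\mathcal E},\qquad r_s\ge\xi(s)+\int_a^\infty\min(d,\ell^-)\frac{d\lambda}{\lambda^2}-C\mathcal E.\tag{5.3}$$

*Step 2: propagation.* Take $\lambda_n,d_n$ from Lemma 5.1, and let $r_{n+1}=r_n+\gamma_n'(\lambda_n)$. Define
$$f_n^\lambda=\log\psi_\lambda(n,x)-\lambda(x\cdot e-r_n)-d_n,\qquad z_n^\lambda=-\partial_\lambda f_n^\lambda=x\cdot e-r_n+O(1).$$
With $\eta_n=\lambda_{n-1}-\lambda_n$, set
$$\varepsilon_s=\varepsilon,\quad\varepsilon_{n+1}=\varepsilon_n+C\varepsilon\eta_n,\qquad H_s=C_4\mathcal E,\quad H_{n+1}=H_n+C\eta_n/\varepsilon+C'\varepsilon.$$
Since $\sum\eta_n\le b$, we have $\varepsilon_n\asymp\varepsilon$ and $H_t\le C(\mathcal E+\varepsilon T)$. We claim that
$$\log v_n\ge f_n^\lambda-\varepsilon_n(z_n^\lambda)^2-H_n\quad\text{with }\lambda=\lambda_{n-1}.\tag{5.4}$$
For $n=s$ this follows from (5.3) and (3.2), if $C_4$ is large. The inductive step has three parts.

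- Replacing $\lambda_{n-1}$ by $\lambda=\lambda_n$ changes the right side by at most $C\eta_n(1+|z_n^\lambda|)\le C\eta_n(\varepsilon(z_n^\lambda)^2+2/\varepsilon)$.
- For this $\lambda$, the functions $e^{f_n^\lambda}$ and $e^{f_{n+1}^\lambda}$ are the same multiple of $E_\lambda(n)$ and $E_\lambda(n+1)$. Also $z_n^\lambda(x')-z_{n+1}^\lambda(x)$ is the variable $\zeta$ of (2.4). Jensen's inequality gives
$$\log P_nv_n\ge f_{n+1}^\lambda-\varepsilon_{n+1}\big((z^\lambda_{n+1})^2+C\big)-H_n-C\eta_n/\varepsilon=:\log y.$$
- Since $d_{n+1}\ge0$, we have $\log y\le C/\varepsilon-H_s$. For large $C_4$, (3.4) then gives $v_{n+1}\ge y/(1+Cy^\sigma)\ge e^{-\varepsilon}y$.

This proves (5.4).

At time $t$ we have $d_t=0$, so $V_t(r_t)\ge ce^{-H_t}$. By (3.3), $\xi(t)\ge r_t-C(\mathcal E+\varepsilon T)$. Since $r_t=r_s+D_p-d/p$, the result follows from (5.1)–(5.3). ∎

Say that $v$ is *$(\lambda,R)$-steep at time $n$* if, for all $r_1<r_2\le\xi(n)+R$,
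$$V_n(r_1)\le\delta_n(\lambda+\varepsilon)\ \Longrightarrow\ V_n(r_2)\le2C_1V_n(r_1)e^{-\lambda(r_2-r_1)}.$$

**Proposition 5.3 (upper bound).** There is $C_5$ with the following property. If $v$ is $(\lambda,C_5T)$-steep at time $s$ for all $\lambda\in[a,\kappa-3\varepsilon]$, then
$$\xi[s,t]\le X_\kappa[s,t]+C(\mathcal E+\varepsilon T).$$

*Proof.* Let $p=p(\ell^+)\le\kappa-3\varepsilon$ and $R=C_5T$. Put
$$y_\lambda=\sup_{r\le\xi(s)+R}\big(r+\lambda^{-1}\log V_s(r)\big).$$
By (3.3), $y_a\le\xi(s)+C$.

Let $\lambda\le p$ and $\delta=\delta_s(\lambda+\varepsilon)$. To the left of any point with $V_s<\delta$ there is a point with $V_s=\delta$. By steepness, restricting the supremum to $\{V_s\ge\delta\}$ lowers it by at most $C$. Hence, for $a\le\lambda'<\lambda$,
$$y_\lambda\le y_{\lambda'}+\big(\ell_s(\lambda+2\varepsilon)+C_*\mathcal E\big)\Big(\frac1{\lambda'}-\frac1\lambda\Big)+C.$$
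Sum this over a partition of $[a,p]$ into $O(1/\varepsilon)$ intervals of length at most $\varepsilon$. We get
$$y_p\le\xi(s)+\int_a^p\ell^+\frac{d\lambda}{\lambda^2}+C\mathcal E.\tag{5.5}$$

Now put $\tilde v_n=(v_n-e^{x\cdot e-\xi(s)-R+C(n-s)})_+$, with $C$ so large that the exponential is a supersolution of $\mathcal L=0$. Then $\tilde v_{n+1}\le P_n\tilde v_n$, and $\tilde v_s=0$ for $x\cdot e\ge\xi(s)+R$. If $C_5$ is large, $\tilde v_t\ge1/(2K)$ on $\{x\cdot e=\xi(t)\}$.

Let $Y_\lambda(n)=\sup_x\big(x\cdot e+\lambda^{-1}\log(\tilde v_n/\psi_\lambda(n))\big)$. Comparison with $E_\lambda$, and the bound $\tilde v\le1$, give
$$Y_\lambda(n+1)\le Y_\lambda(n)+c_n(\lambda),\qquad Y_{\lambda'}(n)\le Y_\lambda(n)+C(\lambda-\lambda')\quad(\lambda'\le\lambda).$$
Following the slopes of Lemma 5.1, we obtain $\xi(t)\le y_p+D_p+C$. Conclude by (5.5), (5.2) and (5.1). ∎

For large $T$, the choice $\varepsilon=\sqrt{\log T/T}$ makes both errors $O(\sqrt{T\log T})$.

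## 6. Proof of Theorem A

### Part (i)

By Proposition 3.2 it suffices to consider a quasi-wave $v$. Passing from integer to real times costs $O(1)$.

**Lemma 6.1.** Let $\lambda\in[a,\bar\lambda]$. If $v$ is not $(\lambda,R)$-steep at time $n$, then $B_{\lambda+\varepsilon}(n)\le C_{\varepsilon,R}$.

*Proof.* Let $r_1<r_2$ violate steepness. By (3.3), $r_1>\xi(n)$, and $V_n(r_2)$ and $\delta_n(\lambda+\varepsilon)\ge V_n(r_1)$ are both at least $c_R>0$.

Let $r>r_2$. Either $V_n(r)>\delta_n(\lambda+\varepsilon)$, or Lemma 4.3 applies to $r_1<r_2<r$ with slopes $\lambda$ and $\lambda+\varepsilon/3$. In both cases
$$V_n(r)\ge c_R\,e^{-(\lambda+\varepsilon/3)(r-\xi(n))}.$$

Now let $\xi(n)+R'\le r<r'$, with $R'=R'(\varepsilon,R)$ large. By (3.3), Lemma 4.3 applies to $r_1<r<r'$ with slopes $\lambda+2\varepsilon/3$ and $\lambda+\varepsilon$. The first term on its right side is at most $V_n(r)/2$. Hence
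$$V_n(r)\le2C_1V_n(r')e^{(\lambda+\varepsilon)(r'-r)}.$$
On $(-\infty,\xi(n)+R']$, $V_n$ lies between $c_{R'}$ and $1$. The lemma follows. ∎

Define
$$\kappa_+=\liminf_{r\to\infty}\frac{-\log V_n(r)}r,\qquad\kappa_-=\inf\{\lambda\ge a:\ \sup_nB_\lambda(n)<\infty\}.\tag{6.1}$$
The first does not depend on $n$, since $V_{n+1}\asymp V_n$. If $B_\lambda(n)<\infty$, then $\kappa_+\le\lambda$. So (3.3) and Lemma 4.4(c) give $4a<\kappa_+\le\kappa_-\le\bar\lambda$.

By (1.3), for exponents in $[a,\bar\lambda]$,
$$|(X_\kappa-X_{\kappa'})[s,t]|\le C|\kappa-\kappa'|(1+t-s).\tag{6.2}$$
It is therefore enough to prove the following four bounds.

*Lower bound at all times.* If $\kappa>\kappa_-$ or $\kappa=\bar\lambda$, then $B_\kappa$ is bounded. Proposition 5.2 gives $\xi[s,t]\ge X_\kappa[s,t]-C_\kappa\sqrt{T\log T}$.

*Upper bound at all times.* Suppose $\lambda+\varepsilon<\kappa_+$. Apply Lemma 4.3 with slopes $\lambda$ and $\lambda+\varepsilon$, and let $r_3\to\infty$. This shows that $v$ is $(\lambda,R)$-steep for all $R$ and at all times. Proposition 5.3 with $\kappa=\kappa_+$ completes the proof of (1.5).

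*Lower bound in the future.* If $\kappa_+=\bar\lambda$, use (1.5). Otherwise let $\kappa_+<\kappa<\bar\lambda$. Choose $\lambda>\kappa_+$ and $\varepsilon$ with $\lambda+2\varepsilon<\kappa$. Since $\delta_0(\lambda+\varepsilon)>0$, steepness at time $0$ for all $R$ would imply $\kappa_+\ge\lambda$. So steepness fails for some $R$, and Lemma 6.1 gives $B_\kappa(0)<\infty$. By Lemma 4.4(a) and Proposition 5.2,
$$\xi[s,t]\ge X_\kappa[s,t]-C_\kappa\sqrt{T\log T}\quad\text{for }s\ge0 .$$

*Upper bound in the past.* Let $4a\le\kappa<\kappa_-$. Then $\sup_nB_\kappa(n)=\infty$, so Lemma 4.4(a) gives $B_\kappa(s)\to\infty$ as $s\to-\infty$. Fix a large $T$ and take $\varepsilon=\sqrt{\log T/T}$. By Lemma 6.1, Proposition 5.3 applies on $[s,s+T]$ for all sufficiently negative $s$. Adding over consecutive intervals gives
$$\xi[s,t]\le X_\kappa[s,t]+C\sqrt{\log T/T}\,(t-s)+C_{T,\kappa}\quad\text{for all }s\le t\le0.$$
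Here $T$ is arbitrarily large. Together with (6.2), the four bounds give (1.4). ∎

### Part (ii)

Let $0<\alpha_+\le\alpha_-\le\bar\lambda$ be the prescribed exponents, and take $4a<\min(\lambda_0,\alpha_+)$. For $j\ge1$, let $u^j$ solve (1.1) with
$$u^j(-j)=\min\{1,\ \theta_jE_{\alpha_-}(-j)+\theta_+E_{\alpha_+}(-j)\}.$$
The amplitudes $\theta_j>0$ and $\theta_+\ge0$ are chosen below.

The datum is tame, and $u^j(t,x+k)\le u^j(t,x)$ for lattice vectors with $k\cdot e\ge0$. Given $x,y$, there is such a $k$ with $|y-k-x|\le|(x-y)\cdot e|+2\sqrt N$. By Proposition 3.1, $u^j$ is therefore a quasi-solution, with constants independent of $j$ and of the amplitudes.

Let $\lambda\in[a,\alpha_-]$, $x\cdot e<y\cdot e$ and $u^j(n,x)\le\delta_n(\lambda)$. We claim that
$$u^j(n,y)\le Cu^j(n,x)e^{-\lambda(y-x)\cdot e}+1_{\lambda>\alpha_+}\theta_+E_{\alpha_+}(n,y).\tag{6.3}$$
Define $\theta$ by $\theta E_\lambda(n,x)=3u^j(n,x)$, and consider
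$$w^1=\underline E_{\lambda,\theta}-u^j,\qquad w^2=u^j-K_2\theta E_\lambda-1_{\lambda>\alpha_+}\theta_+E_{\alpha_+}.$$
They satisfy the separation hypothesis of Lemma 4.1 for large $K_2$. Suppose $w^1>0$ at some point at time $-j$. There $u^j<1$, so $\theta_jE_{\alpha_-}+\theta_+E_{\alpha_+}<\theta E_\lambda$. For large $K_2$ this forces $w^2\le0$ everywhere to the right of that point. Since $w^1(n,x)>0$, Lemma 4.1 gives $w^2(n,y)\le0$. This is (6.3).

*Bounded width.* Take $\lambda=a$ and $\varepsilon=\varepsilon_0$. Then $\delta_n(a)=\delta$ is a positive constant. The profile $V_n$ of $u^j$ is positive and tends to $0$ at $+\infty$. By (6.3), the set $\{V_n\le\delta\}$ has a least element $\xi_j(n)$, and
$$V_n(r)\ge\delta\quad(r\le\xi_j(n)),\qquad V_n(r)\le Ce^{-a(r-\xi_j(n))}\quad(r\in\mathbb R).$$
Since $V_{n+1}\asymp V_n$, it follows that $|\xi_j(n+1)-\xi_j(n)|\le C$.

*Passage to the limit.* Let $o=(0,1)\in\Omega$. If $\alpha_+=\alpha_-$, take $\theta_+=0$. Otherwise define $\theta_+$ by $\theta_+E_{\alpha_+}(0,o)=\delta/4$.

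The value $u^j(0,o)$ is continuous in $\theta_j$. It is at most $\delta/4$ at $\theta_j=0$ and tends to $1$ as $\theta_j\to\infty$. Choose $\theta_j$ so that it equals $\delta/2$. Then $|\xi_j(0)|\le C$.

Along a subsequence, $u^j$ converges to an entire solution $u$, and $\xi_j(n)\to\xi(n)$ for every $n$. Interpolate $\xi$ linearly. Then $u$ is a quasi-wave with position $\xi$, and it satisfies (6.3) whenever $u(n,x)<\delta_n(\lambda)$.

*The limit behind the front.* We have $u\ge c$ on $\{x\cdot e\le\xi(t)\}$. Let $y'=\inf_{i,t,x}F_i(t,x,y\mathbf 1)$ with $y(0)=c$, so that $y(\tau)\to1$ by (H2). For large $C$, the function $(y(\tau)-e^{C\tau+x\cdot e-\xi(t)})_+\mathbf 1$ is a subsolution, and it lies below $u(t+\tau,x)$. Hence $u\to\mathbf 1$ uniformly behind $\xi$, and $u$ is a wave.

*The exponents.* Let $\kappa_\pm$ be the exponents (6.1) of $u$. The initial data have $B_{\alpha_-}\le C$. By Lemma 4.4(a), $u$ satisfies $B_{\alpha_-}(n)\le C$ for all $n$. Also, (6.3) with $\lambda<\alpha_+$ gives $\kappa_+\ge\alpha_+$. Thus
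$$\alpha_+\le\kappa_+\le\kappa_-\le\alpha_- .$$
If $\alpha_+=\alpha_-$, then Proposition 5.2 and (1.5) give the two-sided estimate in (ii).

Suppose $\alpha_+<\alpha_-$. Comparison gives $u\ge\underline E_{\alpha_+,\theta_+}$, so $\kappa_+=\alpha_+$. Now let $\alpha_+<\lambda<\lambda+\varepsilon<\alpha_-$. By (2.6), there are arbitrarily negative $n$ with $\ell_n(\lambda+\varepsilon)=0$. At these times $X_\lambda(n)=S_\lambda(n)+O(1)$, and (6.3) gives
$$u(n,x)\le C_\varepsilon e^{-\lambda(x\cdot e-\xi(n))}+\theta_+E_{\alpha_+}(n,x)\quad\text{for all }x.$$
Apply $P_{0,n}$ and evaluate at $o$:
$$\delta/2\le C_\varepsilon e^{\lambda(\xi(n)-S_\lambda(n))}+\delta/4 .$$
So $\xi(n)\ge X_\lambda(n)-O(1)$ along these times. Part (i) gives $\xi(n)=X_{\kappa_-}(n)+o(|n|)$, so (2.7) forces $\kappa_-\ge\lambda$. Hence $\kappa_-=\alpha_-$. ∎

## 7. Proofs of Theorem B and Corollary C

**The set of speeds.** By (1.5), every wave has least mean speed at least $c_{\min}$. By Theorem A(ii), each number $\underline c(X_\kappa)$ with $0<\kappa\le\bar\lambda$ is attained. This number is continuous in $\kappa$ by (6.2).

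For small $\kappa$ we have $X_\kappa=S_\kappa+O(1)$, so $\underline c(X_\kappa)\ge\mu_0/\kappa-C$. The set of least mean speeds is therefore $[c_{\min},\infty)$. It contains $(c_{\rm ex},\infty)$ and is closed, so it contains $c_{\rm ex}$.

**Both earlier thresholds can fail to be minimal.** In our notation, the existence threshold of [NR2] is $c_{\rm ex}=\underline c(S_{\lambda_*})$. Here $\lambda_*$ is the supremum of those $\lambda$ for which $\underline c(S_\lambda-S_{\lambda+h})>0$ for all small $h>0$. For smooth coefficients, $c_{\rm nex}=\min_\lambda\underline c(S_\lambda)$. This is shown in [VT, Section 5], by a proof that applies equally to $m=1$.

Let $\chi\ge0$ be smooth, supported in $(0,1)$ and of integral one. Let $\omega_n\in\{0,1\}$, $n\in\mathbb Z$, be independent with $\mathbb P(\omega_n=1)=3/8$. With $w(t)=\sum_n\omega_n\chi(t-n)$, consider
$$u_t-u_{xx}-6w(t)u_x=(1+8w(t))\,u(1-u).$$
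Then
$$c_n(\lambda)=\begin{cases}\lambda+1/\lambda,&\omega_n=0,\\ \lambda+9/\lambda-6,&\omega_n=1,\end{cases}\qquad g_n(\lambda)=\lambda^2-1-8\omega_n.$$
Almost surely both symbols occur in arbitrarily long runs. Hence $\lambda_*=1$, $c_{\rm ex}=2$ and $c_{\rm nex}=0$.

Since $\mathbb Eg_n(\lambda)=\lambda^2-4$, we have $\bar\lambda=2$. Up to a bounded function, $X_2$ has the increments
$$c_n(a)+\int_a^2\min(0,\ell_n+g_n)\frac{d\lambda}{\lambda^2}\ \ge\ \min_{\lambda\le2}c_n(\lambda)\ \ge\ \frac12.$$

Conversely, let $p<2$. The event $\ell_n(p)=0$ has positive probability, because the walk has negative drift. It is independent of $\omega_n,\omega_{n+1},\dots$ By ergodicity, such times are almost surely followed by arbitrarily long runs of ones. During these runs $\ell(p)$ stays zero, so the increments are at most $p+9/p-6$. Letting $p\uparrow2$, we find that almost surely
$$c_{\rm nex}=0,\qquad c_{\min}=\tfrac12,\qquad c_{\rm ex}=2.\qquad∎$$

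**Proof of Corollary C.** By Lemma 2.2, $\Gamma_\lambda(t)/t\to\gamma(\lambda)$ in $C^2_{\rm loc}$, and $\gamma''>0$. Let $h=(\gamma/\lambda)'$. Then $\lambda^2h$ is strictly increasing, and $\partial_\lambda S_\lambda(t)=(h(\lambda)+o(1))t$. So $\bar\lambda$ is the unique zero of $h$, and it minimizes $\gamma/\lambda$.

For $\lambda<\bar\lambda$ we have $h<0$, so the running infimum in (1.3) is also $(h(\lambda)+o(1))t$. By dominated convergence, $X_\kappa(t)/t\to\gamma(\kappa)/\kappa$. The map $\kappa\mapsto\gamma(\kappa)/\kappa$ is a decreasing bijection from $(0,\bar\lambda]$ onto $[c^*,\infty)$. Theorem A now gives the statement about $c_\pm$.

In a stationary ergodic medium, $\Gamma_\lambda$ has stationary increments, by the uniqueness of (1.2). The ergodic theorem gives the limit for rational $\lambda$, and Lemma 2.2(a) extends it to all $\lambda$.

In the almost periodic case, $\Gamma_\lambda[t,t+T]$ is within $O(1)$ of $\log\|e^{\lambda x\cdot e}P_{t+T,t}e^{-\lambda x\cdot e}\|_\infty$. For fixed $T$, the latter depends continuously on the coefficients, so it is almost periodic in $t$ and has a uniform mean. Letting $T\to\infty$ shows that $\Gamma_\lambda\approx\gamma(\lambda)t$ on $\mathbb R$. By Lemma 2.2(a), the same holds for the $\lambda$-derivatives.

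For each $\lambda<\bar\lambda$, the function $\partial_\lambda S_\lambda$ then stays within a bounded distance of its running infimum. Dominated convergence gives $X_\kappa\approx\gamma(\kappa)t/\kappa$ on $\mathbb R$ for all $\kappa\le\bar\lambda$. Theorems A(ii) and B finish the proof. ∎

## References

- [BH] H. Berestycki, F. Hamel, Generalized transition waves and their properties, *Comm. Pure Appl. Math.* 65 (2012).
- [Bi] G. Birkhoff, Extensions of Jentzsch's theorem, *Trans. Amer. Math. Soc.* 85 (1957).
- [BZ] M. Bramson, O. Zeitouni, Tightness for a family of recursion equations, *Ann. Probab.* 37 (2009).
- [FP] J. Földes, P. Poláčik, On cooperative parabolic systems: Harnack inequalities and asymptotic symmetry, *Discrete Contin. Dyn. Syst.* 25 (2009).
- [FZ] M. Fang, O. Zeitouni, Branching random walks in time inhomogeneous environments, *Electron. J. Probab.* 17 (2012).
- [GWZ] H. Guo, K. Wang, M. Zhou, The Hamel–Nadirashvili conjecture for the Fisher–KPP equation, arXiv:2610.27896.
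- [HR1] F. Hamel, L. Rossi, Transition fronts for the Fisher-KPP equation, arXiv:1404.2821.
- [HR2] F. Hamel, L. Rossi, Admissible speeds of transition fronts for non-autonomous monostable equations, arXiv:1411.5808.
- [Ma] B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, *Stochastic Process. Appl.* 125 (2015).
- [Na] G. Nadin, Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).
- [NR1] G. Nadin, L. Rossi, Propagation phenomena for time heterogeneous KPP reaction–diffusion equations, *J. Math. Pures Appl.* 98 (2012).
- [NR2] G. Nadin, L. Rossi, Transition waves for Fisher–KPP equations with general time-heterogeneous and space-periodic coefficients, *Anal. PDE* 8 (2015); arXiv:1603.00428.
- [RR] L. Rossi, L. Ryzhik, Transition waves for a class of space-time dependent monostable equations, *Commun. Math. Sci.* 12 (2014).
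- [Sh] W. Shen, Existence of generalized traveling waves in time recurrent and space periodic monostable equations, *J. Appl. Anal. Comput.* 1 (2011).
- [SS] R. B. Salako, W. Shen, Long time behavior of random and nonautonomous Fisher-KPP equations. Part II. Transition fronts, arXiv:1806.03508.
- [VT] H.-H. Vo, C.-B. Trang, Generalized transition fronts and spectral speed asymptotics in heterogeneous cooperative systems, arXiv:2610.39199.
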